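\documentclass[12pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,bbm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\newtheorem{abccor}[abcthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question*}{Question}
\newtheorem*{exam*}{Example}

\newcommand{\tl}{\mathrm{TL}}
\renewcommand{\t}{\mathbbm{1}}
\renewcommand{\k}{\mathbbm{k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\V}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
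\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Even Temperley-Lieb algebras in all degrees]{The homology and cohomology of the even Temperley-Lieb algebras in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the homology and cohomology of the Temperley-Lieb algebra $\tl_{2n}(a)$ in every degree, for every $n$, every commutative ground ring and every parameter $a$. The groups are direct sums of Koszul homology groups, with multiplicities given by explicit rational functions that are read off from the base $p$ digits of $n$. Torsion of every prime power order occurs. Since Sroka has treated an odd number of strands, this completes the calculation begun by Boyd and Hepworth.

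We also determine the cohomology ring over every field, and over every ring $R$ for which $n!$ is invertible in $R/aR$. In these cases this answers a question of Boyd, Boyde, Randal-Williams and Sroka. Over a field of characteristic $p\leqslant n$, with $a=0$, the ring is never finitely generated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a closed formula for the homology and cohomology groups of the Temperley-Lieb algebras, with no restriction on the degree, the ground ring or the parameter. It also describes the product in cohomology over an arbitrary field.

\subsection{Temperley-Lieb algebras}

Fix a commutative ring $R$ and an element $a\in R$. The algebra $\tl_m(a)$ is the free $R$-module on the planar diagrams with $m$ points on each side. Diagrams are multiplied by juxtaposition, and each closed loop is traded for a factor of $a$. The \emph{trivial module} $\t$ is $R$, with every non-identity diagram acting as zero. The homology and cohomology of $\tl_m(a)$ are $\Tor^{\tl_m(a)}_\ast(\t,\t)$ and $\Ext_{\tl_m(a)}^\ast(\t,\t)$.

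Boyd and Hepworth \cite{BH} proved that these groups vanish in degrees $1,\ldots,m-2$, and that the range is sharp when $m$ is even and $a$ is not a unit. They assumed that $a=v+v^{-1}$ for a unit $v$, and Randal-Williams \cite{RW} removed this hypothesis from the vanishing theorem. Sroka \cite{Sroka} showed that for odd $m$ the homology vanishes in all positive degrees. The same then holds for cohomology, by dualising the bar complex. So we take $m=2n$ with $n\geqslant1$.

The strongest earlier results for $\tl_{2n}(a)$ are due to Boyd, Boyde, Randal-Williams and Sroka \cite{BBRS}. They identify the positive degree homology, up to a shift by $2n-1$, with the homology of the differential graded algebra
\begin{gather*}
M_n=M_n(R,a)=R\langle x_1,\ldots,x_n\rangle,\qquad |x_i|=2i-1,\\
dx_1=a,\qquad dx_i=\sum_{0<j<i}\binom ij x_jx_{i-j}\quad(i>1).
\end{gather*}
(Their $x_{2i-1}$ is our $x_i$.) They observe that for $a=0$ this homology is $\Ext$ over a truncated divided power algebra. They evaluate it when $n!$ is invertible and $a$ is zero or a non-zero-divisor, and when $2n=4$ and $(R,a)=(\Z,0)$; see \cite[Corollary~1.2]{BBRS}. The case $2n=4$ is studied further by Boyde \cite{Boyde}. The product in cohomology is not accessible by the methods of \cite{BBRS}, and its determination is posed there as Question~1.6.

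\subsection{The homology and cohomology groups}

The answer is assembled one prime at a time. Given a prime $p$, write $n=\sum_{i=0}^r n_ip^i$ in base $p$, with $n_r\neq0$, and put
\[
w_i=p^i\left(\lfloor n/p^i\rfloor+1\right),\qquad S=\{0\leqslant i<r : n_i\neq p-1\}.
\]
For $i\in S$, let $i^+$ be the next element of $S\cup\{r\}$ after $i$. Define
\begin{align*}
G_i(t)&=\prod_{k=i+1}^r\frac{1+t^{2p^k-1}}{1-t^{2p^k-2}},\\
V_n(t)&=t^{2w_r-2}+\sum_{i\in S}\left(t^{2w_i-2}+t^{2w_{i+1}-3}\right)G_i(t),\\
B_{p,1}(t)&=\frac{G_0(t)}{1-V_n(t)},\\
B_{p,e}(t)&=\Big(1-t^{2n}-(1+t)\sum_{i\in S,\ i^+-i\geqslant e}t^{2w_{i+1}-3}\Big)^{-1}\qquad(e\geqslant2).
\end{align*}
Finally, define integers $\mu_j(p^e)$ for $e\geqslant 1$ by
\[
\sum_{j\geqslant0}\mu_j(p^e)\,t^j=\frac{B_{p,e}(t)-B_{p,e+1}(t)}{1+t}.
\]
We will see that they are non-negative. They vanish if $p>n$.

Let $\Kos(a)$ be the Koszul complex $R\xrightarrow{a}R$ in degrees $1$ and $0$. Write $H_\ast(a)$ and $H_\ast(a,q)$ for the homology of $\Kos(a)$ and $\Kos(a)\otimes\Kos(q)$, and $H^\ast(a)$ and $H^\ast(a,q)$ for the cohomology of their duals. Thus $H_0(a)=H^1(a)=R/aR$, and $H_1(a)=H^0(a)$ is the annihilator $R_a$ of $a$.

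\begin{abcthm}\label{thm-groups}
Let $R$ be any commutative ring, let $a\in R$ and let $n\geqslant1$. For $i>0$, and with $d=i-2n+1$, there are isomorphisms of $R$-modules
\begin{align*}
\Tor_i^{\tl_{2n}(a)}(\t,\t)&\cong\bigoplus_{k\geqslant0}H_{d-2nk}(a)\ \oplus\ \bigoplus_{q}\bigoplus_{j\geqslant0}H_{d-j}(a,q)^{\oplus\mu_j(q)},\\
\Ext^i_{\tl_{2n}(a)}(\t,\t)&\cong\bigoplus_{k\geqslant0}H^{d-2nk}(a)\ \oplus\ \bigoplus_{q}\bigoplus_{j\geqslant0}H^{d-j}(a,q)^{\oplus\mu_j(q)},
\end{align*}
where $q$ runs over the powers $p^e$, $e\geqslant1$, of the primes $p\leqslant n$.
\end{abcthm}

The vanishing and sharpness theorems of \cite{BH} for $2n$ strands are the cases $d<0$ and $d=0$. Over a field, and over the integers, the theorem has the following consequences.

\begin{abccor}\label{cor-field}
Let $R$ be a field of characteristic $p>0$ and let $a=0$. The homology of $\tl_{2n}(0)$ has Poincar\'e series
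\[
1+t^{2n-1}(1+t)B_{p,1}(t).
\]
The Betti numbers grow polynomially if $n+1=cp^r$ for some $2\leqslant c\leqslant p$, and exponentially otherwise.
\end{abccor}

\begin{abccor}\label{cor-torsion}
Let $(R,a)=(\Z,0)$. The homology of $\tl_{2n}(0)$ has $p$-torsion if and only if $p\leqslant n$. In that case its $p$-primary torsion subgroup has exponent exactly $p^g$, where $g$ is the maximum of $1$ and the numbers $i^+-i$ for $i\in S$.
\end{abccor}

\begin{exam*}
For $n=p=2$ we have
\[
B_{2,1}-B_{2,2}=\frac{t^2}{(1-t-t^3)(1-t^4)},
\]
which is the torsion series of \cite[Corollary~1.2(e)]{BBRS}. If $n=2p^e-2$ with $e\geqslant2$, then $S=\{0\}$ and $0^+=e$, so $\Z/p^e$ is a summand of the integral homology of $\tl_{2n}(0)$ in degree $4n$. For instance, $\Tor_{24}^{\tl_{12}(0)}(\Z,\Z)$ has a summand $\Z/4$.
\end{exam*}

\subsection{The cohomology ring}

Write $E=\Ext^\ast_{\tl_{2n}(a)}(\t,\t)$ for the Yoneda algebra, and $E^+$ for its part in positive degrees.

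\begin{abcthm}\label{thm-tame}
Suppose that $n!$ is invertible in $R/aR$. Then $E$ is the commutative ring
\[
E\cong R[z]/(az)\ \oplus\ R_a[z]\,\omega,\qquad |z|=2n,\quad|\omega|=2n-1,
\]
where for $b,b'\in R_a$ the product $(b\omega)(b'\omega)$ is $0$ if $n\geqslant2$, and $bb'z$ if $n=1$.
\end{abcthm}

In particular $E\cong R[z]/(az)$ if $a$ is also a non-zero-divisor. This confirms the possibility raised after Question~1.6 of \cite{BBRS}.

Over a field, the case left by Theorem~\ref{thm-tame} is $a=0$ in characteristic $p\leqslant n$. To state the answer we use a universal measuring construction in the sense of Sweedler \cite{Sweedler}. Let $Z$ be a connected graded coalgebra, with coproduct $\zeta\mapsto\sum\zeta'\otimes\zeta''$, and let $A$ be a positively graded algebra without unit. Define $F_Z(A)$ to be the algebra without unit that is generated by the vector space $Z\otimes A$, subject to
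\begin{equation}\label{eq-measure}
\zeta\otimes\alpha\beta=\sum(-1)^{|\zeta''||\alpha|}(\zeta'\otimes\alpha)(\zeta''\otimes\beta).
\end{equation}

\begin{abcthm}\label{thm-ring}
Let $R=\k$ be a field of characteristic $p>0$ and let $a=0$. Write $n=p^vm$ with $p\nmid m$, and put $s=2p^v-1$. Let $Z$ be the coalgebra dual to
\[
\bigotimes_{0\leqslant i<v}\Lambda[\tau_i]\otimes\k[\xi_{i+1}]\quad(p\text{ odd}),\qquad\text{or}\qquad\bigotimes_{0\leqslant i<v}\k[\tau_i]\quad(p=2),
\]
where $|\tau_i|=2p^i-1$ and $|\xi_i|=2p^i-2$. Then $E^+\cong F_Z(A)$, where $A$ is as follows.
\begin{enumerate}[(1)]
\item If $m=1$, then $A$ is free on one generator of degree $2n-1$.
\item If $m>p$ and $m\equiv-1\bmod p$, then all products in $A$ vanish.
\item If $m>p$ and $m\equiv-2\bmod p$, then $A$ has a basis consisting of the non-empty words in letters $\omega_y$ and $z_y$. For letters $c,c'$ and possibly empty words $\alpha,\beta$, the product is
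\[
(\alpha c)\cdot(c'\beta)=\alpha\,c^\flat c'\,\beta+\alpha\,c\,c'^{\sharp}\,\beta,
\]
where $\omega_y^\flat=\omega_y^\sharp=0$, $z_y^\sharp=\omega_y$ and $z_y^\flat=-(-1)^{|\omega_y|}\omega_y$. A word of $k$ letters has degree $(k-1)s$ plus the sum of the degrees of its letters.
\item In all other cases $A$ has generators $\omega_y$ and $z_y$, and defining relations
\[
\omega_y\omega_{y'}=0,\qquad z_y\omega_{y'}+(-1)^{|\omega_y|}\omega_yz_{y'}=0.
\]
\end{enumerate}
In (3) and (4), $y$ runs over an index set and $|z_y|=|\omega_y|+s$. The Poincar\'e series of $A$, and the series $\Omega=\sum_yt^{|\omega_y|}$, are determined by
\begin{gather*}
t^{2n-1}(1+t)B_{p,1}(t)=\frac{Z(t)A(t)}{1-(Z(t)-1)A(t)},\\
A(t)=\frac{(1+t^s)\Omega}{1-t^s(1+t^s)\Omega}\ \text{ in (3)},\qquad A(t)=\frac{(1+t^s)\Omega}{1-t^s\Omega}\ \text{ in (4)}.
\end{gather*}
The algebra $E$ is finitely generated if and only if $n<p$.
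\end{abcthm}

For example, over $\mathbb F_2$ the cohomology of $\tl_4(0)$ is the free associative algebra with one generator in each degree $3,4,5,\ldots$, whereas in the cohomology of $\tl_6(0)$ every product of positive degree classes is zero.

\subsection{A small coalgebra}

To see products we need to model the bar complex as a coalgebra. Let $x$ be a symbol of degree $2n-1$, and set
\[
C_n=R\oplus xM_n,\qquad d(xu)=-x\,du.
\]
Give $C_n$ the reduced coproduct that sends $xu$, for a monomial $u$, to the sum of $xu'\otimes xu''$ over all factorisations $u=u'x_nu''$.

\begin{abcthm}\label{thm-model}
For all $(R,a)$ and $n\geqslant1$, the normalised bar construction of $\tl_{2n}(a)$ is connected to $C_n$ by maps of differential graded coalgebras that are chain homotopy equivalences.
\end{abcthm}

Without the coproduct, this is the content of \cite[Theorems~1.1 and~1.3]{BBRS}. Our proof does not rely on those results. It uses Drinfeld's quotient construction \cite{Drinfeld} and Sroka's complex of innermost cups \cite{Sroka}, and it represents $x_i$ by an explicit signed sum of configurations of $i$ circles.

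\subsection{Truncated divided power algebras}

The parameter splits off from $M_n$ as a tensor factor $\Kos(a)$. Theorem~\ref{thm-groups} then becomes a question about the integral bar complex of the truncated divided power algebra $\Gamma_n$. After localising at $p$, we write $\Gamma_n$ as the quotient of a complete intersection $Q$ by an ideal $I$ that is a proper multiple of a regular element. Following Shamash \cite{Shamash} and Golod \cite{Golod}, this yields a resolution, and we check that its construction works over $\Z_{(p)}$.

It remains to compute $\Tor^Q_\ast(I,\Z_{(p)})$, which we do with Tate resolutions \cite{Tate}. This last step is close in spirit to Kamiyama's work \cite{Kamiyama} on spaces of polynomials and the fibres of the James filtration, where higher torsion is also governed by base $p$ digits.

\subsection{Discussion}

Theorem~\ref{thm-groups} settles the additive problem. Theorem~\ref{thm-model} gives a cochain model for the product over any ring, but we extract a presentation from it only in the settings of Theorems~\ref{thm-tame} and~\ref{thm-ring}. The basic remaining case is the following.

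\begin{question*}
What is a presentation of $\Ext^\ast_{\tl_{2n}(0)}(\Z,\Z)$ for $n\geqslant2$?
\end{question*}

\subsection{Outline}

Section~\ref{section-model} proves Theorem~\ref{thm-model}, and Section~\ref{section-parameter} splits off the parameter. Section~\ref{section-divided} studies $\Gamma_n$ and proves Theorem~\ref{thm-groups} and its corollaries. Sections~\ref{section-tame} and~\ref{section-ring} prove Theorems~\ref{thm-tame} and~\ref{thm-ring} respectively.

\section{The small coalgebra}\label{section-model}

In this section we prove Theorem~\ref{thm-model}. All complexes here are bounded below and consist of free $R$-modules. So quasi-isomorphisms between them are homotopy equivalences, and are preserved by tensor products and duals.

\subsection{Words in diagrams}

Let $\T$ be the $R$-linear category with objects $0,1,2,\ldots$, in which $\T(i,j)$ is free on the planar diagrams with $2i$ points on the left and $2j$ on the right. Composition is written from left to right. Thus $\T(n,n)=\tl_{2n}(a)$.

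\begin{defn}[The categories $\T_m$]
Let $\T_m$ be the differential graded category obtained from $\T$ by adjoining, for each $1\leqslant j\leqslant m$, an endomorphism $\e_j$ of $j$ with $|\e_j|=1$, $\e_j^2=0$ and $d\e_j=1_j$.
\end{defn}

We usually omit the subscript from $\e_j$. In degree $k$, the module $\T_m(i,l)$ has a basis of \emph{words}
\[
D_0\,\e\,D_1\,\e\cdots\e\,D_k.
\]
The letters are composable diagrams, the intermediate objects lie in $\{1,\ldots,m\}$, and none of $D_1,\ldots,D_{k-1}$ is an identity. The differential deletes the $i$-th $\e$ with sign $(-1)^{i-1}$.

For $m\geqslant1$ and $l\leqslant m$, let $\Tb_{m-1}(m,l)$ be the span of all words in $\T_{m-1}(m,l)$ other than $1_m$. Define $\Tb_{m-1}(l,m)$ in the same way. These are subcomplexes, because a diagram that factors through an object smaller than $m$ is not $1_m$.

\begin{defn}[Caps and cups]
For a permutation $\sigma$ of $\{1,\ldots,m\}$, let $g_\sigma\in\T_{m-1}(m,0)$ be the word whose $i$-th letter caps off the $\sigma(i)$-th of the pairs $\{1,2\},\ldots,\{2m-1,2m\}$, and carries the surviving points straight across. Put $g_m=\sum_\sigma\sgn(\sigma)g_\sigma$, and let $f_m\in\T_{m-1}(0,m)$ be its mirror image.
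\end{defn}

Both elements are cycles of degree $m-1$, since caps on different pairs commute.

\begin{lemma}\label{lemma-caps}
Multiplication by $g_m$ on the left, by $f_m$ on the right, and by both, gives quasi-isomorphisms (up to shift and sign) from $\T_{m-1}(0,0)$ to $\Tb_{m-1}(m,0)$, $\Tb_{m-1}(0,m)$ and $\Tb_{m-1}(m,m)$ respectively.
\end{lemma}

\begin{proof}
By mirror symmetry it suffices to show that left multiplication by $g_m$ is a quasi-isomorphism $\T_{m-1}(0,l)\to\Tb_{m-1}(m,l)$ for every $l\leqslant m$.

Let $F\subseteq\{1,\ldots,2m-1\}$ contain no two consecutive integers. Let $X_F\subseteq\Tb_{m-1}(m,l)$ be the span of the words whose first letter joins the left-hand points $i$ and $i+1$ for every $i\in F$. If $F\neq\emptyset$, then left multiplication by the diagram that caps off these pairs is an isomorphism of complexes
\[
\T_{m-1}(m-|F|,l)\cong X_F.
\]
The inclusions $X_F\subseteq X_{F\setminus\{i\}}$, with simplicial signs, define a second differential $\delta$ on $\bigoplus_FX_F$. This makes it a double complex.

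With respect to $\delta$, the double complex is a direct sum with one summand for each word. That summand is the augmented chain complex of the simplex whose vertices are the left-hand arcs $\{i,i+1\}$ of the first letter. The first letter is a non-identity diagram from $m$ to some $j\leqslant m$, so it has a left-hand arc, and an innermost one has the form $\{i,i+1\}$. The simplex is therefore non-empty, and the total complex is acyclic.

If $0<|F|<m$, then left multiplication by $\e$ on $\T_{m-1}(m-|F|,l)$ gives a contraction $h$ of $X_F$. The only $F$ of size $m$ is $F_0=\{1,3,\ldots,2m-1\}$. Cancel the contractible columns using the homological perturbation lemma. What remains is the mapping cone of
\[
\pm\delta(h\delta)^{m-1}\colon\ \T_{m-1}(0,l)\cong X_{F_0}\longrightarrow X_\emptyset=\Tb_{m-1}(m,l).
\]
This map removes the elements of $F_0$ in every possible order, with the sign of the order, and inserts $\e$ between successive removals. So it is left multiplication by $\pm g_m$. Its cone is acyclic, as required.
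\end{proof}

\subsection{Configurations of circles}

\begin{defn}[Schedules]
A \emph{schedule} on $i$ circles is an ordering of the symbols $b_1,e_1,\ldots,b_i,e_i$ in which each $b_j$ precedes $e_j$. Its sign is that of the permutation relating it to the order just displayed. We say that circle $j$ is \emph{alive} between $b_j$ and $e_j$. A schedule is \emph{connected} if some circle is alive in each of the $2i-1$ gaps between consecutive symbols.

A connected schedule determines a word in $\T_i(0,0)$ as follows. In each gap place an $\e$, and one pair of adjacent points for each living circle, in the order of the labels. The letter $b_j$ creates the pair of circle $j$ with a cup, and the letter $e_j$ removes it with a cap. Let $\varphi(x_i)$ be the signed sum of the words of all connected schedules.
\end{defn}

\begin{lemma}\label{lemma-phi}
This defines a map of differential graded algebras $\varphi\colon M_m\to\T_m(0,0)$. After changing the sign of $f_m$ if necessary,
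\[
\varphi(x_m)=f_m\,\e_m\,g_m+\beta_m\qquad\text{with }\beta_m\in\T_{m-1}(0,0).
\]
\end{lemma}

\begin{proof}
Clearly $d\varphi(x_1)=a$. Let $i\geqslant2$, and consider the deletion of one $\e$ from the word of a connected schedule. If this $\e$ lies between $b_j$ and $e_j$, then another circle is alive there. The result then contains $a\cdot\e1\e$, and is zero.

Otherwise the $\e$ lies between symbols of different circles. Transposing these symbols changes the sign of the schedule and leaves the composite diagram unchanged. So the terms cancel in pairs, except when the transposed schedule is not connected.

In that case the transposed schedule is the concatenation of connected schedules on a set $J$ of circles and on its complement, where $0<|J|<i$. Each such concatenation arises exactly once, and its sign is the product of the signs of its two parts. The transposition contributes $-1$, and the deleted $\e$ is in position $2|J|$, which contributes another $-1$. Summing over $J$ gives
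\[
d\varphi(x_i)=\sum_{0<j<i}\binom ij\varphi(x_j)\varphi(x_{i-j}).
\]

For the last claim, the word of a schedule on $m$ circles involves $\e_m$ exactly when every $b_j$ precedes every $e_l$. These schedules sum to $\pm f_m\e_mg_m$.
\end{proof}

\begin{lemma}\label{lemma-phi-qi}
The map $\varphi\colon M_m\to\T_m(0,0)$ is a quasi-isomorphism for all $m\geqslant 0$.
\end{lemma}

\begin{proof}
Both sides are $R$ when $m=0$. For $m\geqslant1$, filter the source by the number of letters $x_m$, and the target by the number of letters $\e_m$. On the zeroth filtration quotient we obtain $\varphi\colon M_{m-1}\to\T_{m-1}(0,0)$, which is a quasi-isomorphism by induction. For $k\geqslant1$, the $k$-th quotient of the target is a shift of
\[
\Tb_{m-1}(0,m)\otimes\Tb_{m-1}(m,m)^{\otimes(k-1)}\otimes\Tb_{m-1}(m,0).
\]
By Lemma~\ref{lemma-phi} the induced map is
\[
u_0x_mu_1\cdots x_mu_k\longmapsto\varphi(u_0)f_m\otimes g_m\varphi(u_1)f_m\otimes\cdots\otimes g_m\varphi(u_k),
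\]
where $u_j\in M_{m-1}$. This is a quasi-isomorphism by induction and Lemma~\ref{lemma-caps}. The filtrations are finite in each degree, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-model}}

Let $\T'\subseteq\T$ be the full subcategory on the objects $1,\ldots,n$. Extend $\t$ to a $\T'$-module by taking it to be zero on $1,\ldots,n-1$. Let $\cB$ be the normalised bar complex that computes $\Tor^{\T'}_\ast(\t,\t)$. It has a basis consisting of $1$ and the words $\e D_1\e D_2\cdots\e D_k$, in which the $D_i$ are non-identity diagrams forming a path from $n$ to $n$ in $\T'$. The differential deletes each $\e$ other than the first, with the usual sign. Cutting just before a non-initial $\e_n$ defines a reduced coproduct, and
\[
\cB=\bigoplus_{k\geqslant0}\big(\e_n\Tb_{n-1}(n,n)\big)^{\otimes k}
\]
as a coalgebra.

The words that stay at the object $n$ span the normalised bar construction of $\tl_{2n}(a)$. Each object $j\geqslant1$ is a retract of $j+1$, by the two diagrams that compose to a zigzag in one strand. So every object of $\T'$ is a retract of $n$, and restriction from $\T'$-modules to $\tl_{2n}(a)$-modules is an equivalence. The inclusion of this bar construction into $\cB$ is therefore a quasi-isomorphism.

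Now define $\Psi\colon C_n\to\cB$ by $\Psi(1)=1$ and
\[
\Psi(xu)=(-1)^{(n-1)|xu|}\,\e_n\,g_n\varphi(u)f_n.
\]
It is a chain map, because $f_n$ and $g_n$ are cycles of degree $n-1$. By Lemma~\ref{lemma-phi}, each $\e_n$ in $\varphi(u)$ comes from the term $f_n\e_ng_n$ of some letter $x_n$ of $u$. Cutting there shows that $\Psi$ preserves coproducts.

Finally, filter by the number of letters $x,x_n$ in the source and $\e_n$ in the target. Up to sign, $\Psi$ induces on the filtration quotients the tensor powers of
\[
M_{n-1}\longrightarrow\Tb_{n-1}(n,n),\qquad u\longmapsto g_n\varphi(u)f_n.
\]
This is a quasi-isomorphism by Lemmas~\ref{lemma-caps} and~\ref{lemma-phi-qi}. Hence so is $\Psi$.\qed

\section{Removing the parameter}\label{section-parameter}

In this section we separate the dependence on $(R,a)$ from the dependence on $n$. Other tools for reducing to $(\Z,0)$ are given in \cite{BBRS}.

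\begin{defn}[The complex $N_n$]
Let $\Delta$ be the derivation of $M_n$ of degree $-1$ with $\Delta x_1=1$ and $\Delta x_i=0$ for $i>1$. Let $N_n$ be the kernel of $\Delta$ on $M_n(\Z,0)$.
\end{defn}

\begin{lemma}\label{lemma-split}
The kernel $N_n$ is a complex of finitely generated free abelian groups, and there is an isomorphism of complexes
\[
M_n(R,a)\cong\Kos(a)\otimes_\Z N_n.
\]
\end{lemma}

\begin{proof}
The differential of $M_n(R,a)$ is $d_0+a\Delta$, where $d_0$ is the differential for $a=0$. The derivations $\Delta^2$ and $d_0\Delta+\Delta d_0$ vanish on the generators, so they are zero. In particular $N_n$ is a subcomplex. The identity
\[
u=\Delta(x_1u)+x_1\Delta u
\]
shows that $M_n(\Z,0)=N_n\oplus x_1N_n$. Now tensor with $R$. For $u\in N_n$ we have $du=d_0u$ and $d(x_1u)=au-x_1d_0u$, which is the differential of $\Kos(a)\otimes N_n$.
\end{proof}

\section{Truncated divided power algebras}\label{section-divided}

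In this section we determine the homotopy type of $N_n$, and deduce Theorem~\ref{thm-groups}. Fix a prime $p$, put $\cO=\Z_{(p)}$, and retain the notation $r,n_i,w_i,S,G_i,V_n$ of the introduction.

Let $\Gamma_n$ be the ring with basis $\gamma_0,\ldots,\gamma_n$ and product $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$, where $\gamma_k=0$ for $k>n$. Give $\gamma_i$ and $x_i$ \emph{weight} $i$. As observed in \cite{BBRS}, the complex $M_n(\Z,0)$ is dual to the normalised bar complex $\BAR(\Gamma_n)$, with monomials in the $x_i$ dual to words in the $\gamma_i$.

We refer to homological degree in a bar complex or a resolution as \emph{length}. An element of weight $w$ and length $\ell$ has \emph{degree} $2w-\ell$, and this is the degree used in all Poincar\'e series. It agrees with the grading of $M_n$.

\subsection{Bockstein series}

Let $C$ be a weight-graded complex of free $\cO$-modules that has finite rank in each weight and in each degree. It is a direct sum of copies of $\cO$ and of complexes $\cO\xrightarrow{p^f}\cO$ with $f\geqslant0$.

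\begin{defn}
For $e\geqslant1$, let $b_e(C)$ be the Poincar\'e series of the sum of those summands that are either $\cO$, or $\cO\xrightarrow{p^f}\cO$ with $f\geqslant e$.
\end{defn}

These are the Poincar\'e series of the pages of the Bockstein spectral sequence. In particular $b_1(C)$ counts $H(C/p)$, and $b_2(C)$ counts the homology of the Bockstein operator on $H(C/p)$. Each $b_e$ is a homotopy invariant, is unchanged by dualising, and is multiplicative under tensor products.

\subsection{A complete intersection}

Put $\nu(w)=\sum_{k=1}^r\lfloor w/p^k\rfloor$. Let $Q\subseteq\mathbb Q[y]$ be the $\cO$-subalgebra with basis $q_w=y^w/p^{\nu(w)}$ for $w\geqslant0$, where $q_w$ has weight $w$. Write $y_k=q_{p^k}$ for $0\leqslant k\leqslant r$. If $w=\sum_{k=0}^rc_kp^k$ with $0\leqslant c_k<p$ for $k<r$, then $q_w=\prod_k y_k^{c_k}$. It follows that
\[
Q=\cO[y_0,\ldots,y_r]/(y_{k-1}^p-py_k : 1\leqslant k\leqslant r).
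\]
For $w<p^{r+1}$, the number $\nu(w)$ is the $p$-adic valuation of $w!$. Hence
\[
\Gamma_n\otimes\cO\cong Q/I,\qquad I=Q_{>n},
\]
where the subscript refers to weight.

We use the following theorem of Tate \cite[Theorem~4]{Tate}. Let $(t_i)$ and $(h_j)$ be regular sequences in a Noetherian commutative ring $P$, with $h_j=\sum_i c_{ji}t_i$. Adjoin to $P/(h_j)$ exterior variables $T_i$ with $dT_i=t_i$, and divided power variables of length $2$ with differentials $\sum_ic_{ji}T_i$. The result is a free resolution of $P/(t_i)$ over $P/(h_j)$.

\begin{lemma}\label{lemma-tate}
Let $0\leqslant i\leqslant r$ and $1\leqslant c\leqslant p-1$. The module $Q/Q_{\geqslant cp^i}$ has a free resolution $K^{i,c}$ over $Q$ such that
\[
b_1(\cO\otimes_QK^{i,c})=(1+t^{2cp^i-1})G_i,\qquad b_e(\cO\otimes_QK^{i,c})=1+t^{2cp^i-1}\quad(e\geqslant2).
\]
The Bockstein homology of $\cO\otimes_QK^{i,c}$ lies in lengths $0$ and $1$.
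\end{lemma}

\begin{proof}
We have $Q_{\geqslant cp^i}=(y_i^c,y_{i+1},\ldots,y_r)$. Let $P$ be the polynomial ring on $y_{i+1},\ldots,y_r$ over the domain $\cO[y_0,\ldots,y_i]\subseteq Q$. The sequence $y_i^c,y_{i+1},\ldots,y_r$ is regular in $P$. So is the sequence $y_{k-1}^p-py_k$ for $i<k\leqslant r$, since its successive quotients are domains. Tate's theorem gives a resolution with exterior variables $u,\tau_k$ and divided power variables $\xi_k$, for $i<k\leqslant r$, where
\begin{gather*}
du=y_i^c,\qquad d\tau_k=y_k,\qquad d\xi_{i+1}=y_i^{p-c}u-p\tau_{i+1},\\
d\xi_k=y_{k-1}^{p-1}\tau_{k-1}-p\tau_k\quad(k>i+1).
\end{gather*}
After tensoring with $\cO$, this is the tensor product of $\Lambda[u]$ with the complexes generated by the pairs $\tau_k,\xi_k$, in which $d\xi_k^{(j)}=-p\tau_k\xi_k^{(j-1)}$. Each of the latter is the sum of $\cO$ and copies of $\cO\xrightarrow p\cO$. The variables $u$, $\tau_k$ and $\xi_k$ have degrees $2cp^i-1$, $2p^k-1$ and $2p^k-2$, and the claims follow.
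\end{proof}

Put $K=K^{0,1}$, and write $\tau_0$ for its variable $u$. Then $K$ is a strictly graded-commutative differential graded algebra that resolves $\cO$, and $d\tau_r=y_r$.

\subsection{The truncation ideal}

Let $\V_n=\Sigma^2(I\otimes_QK)$, where $\Sigma$ raises length by one and so lowers degree by one.

\begin{prop}\label{prop-ideal}
We have $b_1(\V_n)=V_n(t)$, and for $e\geqslant2$,
\[
b_e(\V_n)=t^{2n}+(1+t)\sum_{i\in S,\ i^+-i\geqslant e}t^{2w_{i+1}-3}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a filtration.} We have $w_0=n+1$ and $w_{i+1}-w_i=(p-1-n_i)p^i$ for $i<r$. So the ideals $I_i=Q_{\geqslant w_i}$ form a filtration $I=I_0\supseteq\cdots\supseteq I_r$, which drops exactly at the indices $i\in S$. The last term $I_r=y_r^{n_r+1}Q$ is free.

Let $i\in S$ and $c=p-1-n_i$. Adding $j<cp^i$ to $w_i$ involves no carries, so $q_{w_i}q_j=q_{w_i+j}$. Therefore
\begin{equation}\label{eq-quotient}
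I_i/I_{i+1}\cong Q/Q_{\geqslant cp^i},
\end{equation}
with generator in weight $w_i$.

\emph{Step 2: homology modulo $p$.} The ring $Q/p=\mathbb F_p[y_0,\ldots,y_r]/(y_0^p,\ldots,y_{r-1}^p)$ is graded by the exponent of $y_i$. The ideal $I_{i+1}/p$ is the tensor product of $\mathbb F_p[y_0,\ldots,y_i]/(y_0^p,\ldots,y_i^p)$ with an ideal in the remaining variables. So $\Tor^{Q/p}_\ast(I_{i+1}/p,\mathbb F_p)$ is concentrated in $y_i$-exponent zero. The module $(I_i/I_{i+1})/p$ lies in $y_i$-exponents at least $n_i+1$, and hence so do its $\Tor$ groups.

Thus the connecting maps vanish, and we obtain short exact sequences
\begin{equation}\label{eq-ses}
0\to H(I_{i+1}\otimes_QK/p)\to H(I_i\otimes_QK/p)\to H((I_i/I_{i+1})\otimes_QK/p)\to0.
\end{equation}
By \eqref{eq-quotient} and Lemma~\ref{lemma-tate}, the right-hand term has Poincar\'e series $(t^{2w_i}+t^{2w_{i+1}-1})G_i$. The free module $I_r$ contributes $t^{2w_r}$. Summing, and multiplying by $t^{-2}$, gives $b_1(\V_n)=V_n(t)$.

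\emph{Step 3: higher torsion.} The sequences \eqref{eq-ses} commute with the Bockstein. By Lemma~\ref{lemma-tate} and the resulting long exact sequences, the Bockstein homology of $I\otimes_QK$ lies in lengths $0$ and $1$. So every summand $\cO\xrightarrow{p^f}\cO$ with $f\geqslant2$ lies in these two lengths, and is detected by $H_0(I\otimes_QK)=I/Q_{>0}I$. There is exactly one summand $\cO$, of length $0$ and weight $n+1$, because $I\otimes\mathbb Q$ is free of rank one over $\mathbb Q[y]$.

By Step~1, $I$ is generated by $q_{n+1}$ and the elements $q_w$ with $w=w_{i+1}=w_{i^+}$ for $i\in S$. Fix such a $w$. The weight $w$ part of $Q_{>0}I$ is spanned by the products $y_lq_{w-p^l}$ with $w-p^l>n$, and this inequality holds exactly when $l\leqslant i$. The minimum of $r$ and the $p$-adic valuation of $w$ is $i^+$. So for $l\leqslant i$,
\[
y_l\,q_{w-p^l}=p^{\nu(w)-\nu(w-p^l)-\nu(p^l)}q_w=p^{\,i^+-l}q_w.
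\]
Hence $I/Q_{>0}I$ is $\cO/p^{\,i^+-i}$ in weight $w$. The corresponding summand of $\V_n$ has generators in degrees $2w-2$ and $2w-3$. This gives the formula for $b_e(\V_n)$.
\end{proof}

\subsection{Golod's resolution}

The next argument is that of Shamash \cite{Shamash} and Golod \cite{Golod}, carried out over $\cO$. We write $T(-)$ for the tensor algebra over $\cO$.

\begin{prop}\label{prop-golod}
The ring $Q/I$ admits a free resolution $X_n$ of $\cO$ with an isomorphism of complexes
\[
\cO\otimes_{Q/I}X_n\cong(\cO\otimes_QK)\otimes T(\V_n).
\]
If $n>p^r$, then the map on $\Tor$ induced by $\Gamma_n\to\Gamma_{n-1}$, over $\cO$ or over a field of characteristic $p$, is computed by the inclusion $\V_n\to\V_{n-1}$.
\end{prop}

\begin{proof}
We have $I=y_rJ$, where $J=Q_{>n-p^r}$ is contained in $Q_{>0}$. Multiplication by $y_r$ identifies the subcomplex $JK\subseteq K$ with $IK\cong I\otimes_QK$. Put $\overline K=K/IK$, and define
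\[
\theta\colon JK\longrightarrow\overline K,\qquad\theta(z)=\tau_rz.
\]
Since $d(\tau_rz)=y_rz-\tau_r\,dz$ and $y_rz\in IK$, we have $d\theta=-\theta d$. Since $\tau_r^2=0$, we have $\theta(z)\theta(z')=0$. So $\theta$ defines a map of differential graded algebras from the square-zero extension $L=\cO\oplus\Sigma JK$ to $\overline K$.

The connecting map of $0\to IK\to K\to\overline K\to0$ is an isomorphism from the homology of $\overline K$ in positive lengths to the homology of $IK$. For a cycle $z$, it sends $[\theta(z)]$ to $[y_rz]$. Thus $L\to\overline K$ is a quasi-isomorphism.

Let $X_n$ be the two-sided bar construction $\BAR(\overline K,L,\cO)$. It is a complex of free $Q/I$-modules, and it is quasi-isomorphic to $\BAR(L,L,\cO)$, so it resolves $\cO$. As a graded module it is $\overline K\otimes T(\V_n)$. Because $L$ is square-zero, its differential is that of the tensor product plus the single term
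\[
c\otimes v_1\otimes\cdots\otimes v_k\longmapsto\pm c\,\theta(v_1)\otimes v_2\otimes\cdots\otimes v_k.
\]
This term has coefficients in $J\subseteq Q_{>0}$, so it disappears on tensoring with $\cO$.

If $n>p^r$, then $n$ and $n-1$ give the same $Q$, $K$ and $y_r$. The inclusion of the two ideals $J$ then induces a map of resolutions $X_n\to X_{n-1}$. All the modules involved are free over $\cO$, so the same holds after base change to a field.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-groups} and its corollaries}

\begin{prop}\label{prop-N}
The complex $N_n$ is homotopy equivalent to the direct sum of a copy of $\Z$ in each degree $2nk$, $k\geqslant0$, and $\mu_j(q)$ copies of $\Z\xrightarrow q\Z$ in degrees $j+1$ and $j$, for each $j\geqslant0$ and each prime power $q$.
\end{prop}

\begin{proof}
Any complex of finitely generated free abelian groups is homotopy equivalent to a sum of copies of $\Z$ and $\Z\xrightarrow q\Z$, so we need only count summands. By duality, Proposition~\ref{prop-golod} and multiplicativity,
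\[
b_e(M_n(\cO,0))=\frac{b_e(\cO\otimes_QK)}{1-b_e(\V_n)}.
\]
By Lemma~\ref{lemma-tate} and Proposition~\ref{prop-ideal}, this is $(1+t)B_{p,e}(t)$. Lemma~\ref{lemma-split} then gives $b_e(N_n\otimes\cO)=B_{p,e}(t)$.

For large $e$ this series is $1/(1-t^{2n})$, which counts the summands $\Z$. A summand $\Z\xrightarrow{p^e}\Z$ in degrees $j+1$ and $j$ contributes $t^j(1+t)$ to $b_e-b_{e+1}$, and no other kind of summand contributes. So there are $\mu_j(p^e)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-groups}]
By Theorem~\ref{thm-model} and Lemma~\ref{lemma-split}, the bar complex of $\tl_{2n}(a)$ is homotopy equivalent to the sum of $R$ and the complex $\Kos(a)\otimes N_n$, shifted up by $2n-1$ degrees. Substitute Proposition~\ref{prop-N}, and take the homology of this complex and of its dual. If $p>n$, then $r=0$ and $B_{p,e}=1/(1-t^{2n})$ for all $e$, so such primes do not contribute.
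\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-field}]
The Poincar\'e series follows from $b_1(M_n(\cO,0))=(1+t)B_{p,1}$. The condition $n+1=cp^r$ is equivalent to $S=\emptyset$. If it holds, then $V_n=t^{2n}$, so all poles of $B_{p,1}$ are roots of unity.

If it fails, then $V_n$ has non-negative coefficients, $V_n(0)=0$, and $V_n(t)\to\infty$ as $t\to1^-$. So $1-V_n$ vanishes at a point of $(0,1)$, and $B_{p,1}$ has radius of convergence less than $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-torsion}]
Let $p\leqslant n$. For $e>g$ we have $B_{p,e}=1/(1-t^{2n})$, so it suffices to show that $B_{p,g}$ differs from this series. That is clear if $g\geqslant2$. If $g=1$, it holds because $t^{2p-2}$ occurs in $B_{p,1}$ and $0<2p-2<2n$.
\end{proof}

\section{Products when \texorpdfstring{$n!$}{n!} is invertible}\label{section-tame}

In this section we prove Theorem~\ref{thm-tame}. By Theorem~\ref{thm-model}, $E$ is the cohomology of $\Hom_R(C_n,R)$, with the cup product $(\alpha\beta)(c)=\sum\alpha(c')\beta(c'')$. We write cochains in the basis dual to the monomials $xu$. The product of the duals of $xu$ and $xu'$ is then the dual of $xux_nu'$.

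We will use the element
\begin{equation}\label{eq-rho}
\rho=\frac1{n+1}\sum_{j=1}^n\binom{n+1}jx_jx_{n+1-j}
\end{equation}
of degree $2n$. Its coefficients lie in $\Z[1/n!]$ and in $\Z[1/(n+1)]$. It is a $d_0$-cycle, since $(n+1)\rho=d_0x_{n+1}$ in $M_{n+1}$, and it satisfies $\Delta\rho=0$. The monomials $x_1x_n$ and $x_nx_1$ occur in it with coefficient $1$.

\begin{proof}[Proof of Theorem~\ref{thm-tame}]
By Theorem~\ref{thm-groups}, $E^+$ is annihilated by $a$. So it is unchanged by inverting $n!$, and we may assume that $n!$ is a unit in $R$.

By Proposition~\ref{prop-N}, the homology of $N_n[1/n!]$ is free of rank one in each degree $2nk$, and zero in other degrees. The monomial $(x_1x_n)^k$ occurs in no $d_0$-boundary, and it occurs in $\rho^k$ with coefficient $1$. So $\rho^k$ generates the homology in degree $2nk$. By Lemma~\ref{lemma-split}, the elements $\rho^k$ and $x_1\rho^k$ therefore span a subcomplex of $M_n$ whose inclusion is a homotopy equivalence. In this subcomplex $d(x_1\rho^k)=a\rho^k$.

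Let $\omega$ and $z$ be the cochains dual to $x$ and $xx_1$. Then $z$ is a cocycle, and so is $b\omega$ for $b\in R_a$. The cochains $z^{k+1}$, $\omega z^k$ and $z^k\omega$ are dual to $xx_1(x_nx_1)^k$, $x(x_nx_1)^k$ and $x(x_1x_n)^k$. Hence
\[
z^{k+1}(xx_1\rho^k)=1,\qquad(\omega z^k)(x\rho^k)=(z^k\omega)(x\rho^k)=1.
\]
It follows that $E^{2n(k+1)}\cong R/aR$ is generated by $z^{k+1}$, and that $E^{2n(k+1)-1}\cong R_a$ consists of the classes $(b\omega)z^k=z^k(b\omega)$. All other positive degrees vanish. If $n\geqslant2$, products of odd classes are therefore zero. If $n=1$, then $\omega^2=z$ as cochains.
\end{proof}

\section{Products over a field}\label{section-ring}

In this section we prove Theorem~\ref{thm-ring}. Throughout, the ground ring is a field $\k$ of characteristic $p>0$, and $a=0$. We first reduce to the case $p\nmid n$, and then treat that case by finding a basis for the homology of $M_n$.

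\subsection{Reduction to the case \texorpdfstring{$p\nmid n$}{p not dividing n}}

The dual of $xM_n$ is the differential graded algebra
\[
\cE=\gamma_n\BAR(\Gamma_n)
\]
spanned by the words in $\gamma_1,\ldots,\gamma_n$ that begin with $\gamma_n$. Its product is concatenation, its differential is the bar differential, and its cohomology is $E^+$. Every letter has odd degree.

Write $n=p^vm$ with $p\nmid m$. By Lucas's theorem, the $\gamma_i$ with $i<p^v$ span a subring $\Gamma_{p^v-1}$ of $\Gamma_n$. The $\gamma_{p^vi}$ span a subring $\Gamma'_m\cong\Gamma_m$, and
\begin{equation}\label{eq-tensor}
\Gamma_{n-1}\cong\Gamma_{p^v-1}\otimes\Gamma'_{m-1}.
\end{equation}
Put $\cZ=\BAR(\Gamma_{p^v-1})$ and $\cA=\gamma_n\BAR(\Gamma'_m)\subseteq\cE$.

The ring $\Gamma_{p^v-1}$ is a tensor product of algebras $\k[y_i]/(y_i^p)$ with $y_i$ of weight $p^i$. So the homology of $\cZ$ is the coalgebra $Z$ of Theorem~\ref{thm-ring}. The algebra $A=H(\cA)$ is the positive degree cohomology of $\tl_{2m}(0)$, regraded by multiplying weights by $p^v$. This regrading preserves the parity of degrees.

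\begin{lemma}\label{lemma-normal}
For any $Z$ and $A$, the algebra $F_Z(A)$ is spanned by the \emph{normal products}
\[
(\zeta_0\otimes\alpha_0)(\zeta_1\otimes\alpha_1)\cdots(\zeta_k\otimes\alpha_k)\qquad\text{with }|\zeta_i|>0\text{ for }i\geqslant1.
\]
\end{lemma}

\begin{proof}
Suppose that $\zeta_i=1$ for some $i\geqslant1$. Relation \eqref{eq-measure} rewrites the product as a combination of a shorter product and products in which $(|\zeta_k|,\ldots,|\zeta_0|)$ is lexicographically larger, with the same sum. This process terminates.
\end{proof}

\begin{prop}\label{prop-reduce}
There is an isomorphism $E^+\cong F_Z(A)$, and multiplication is an isomorphism $Z\otimes A\otimes T(Z_{>0}\otimes A)\to E^+$ of graded vector spaces.
\end{prop}

\begin{proof}
Since $\Gamma_n$ is commutative, the shuffle product $\ast$ on $\BAR(\Gamma_n)$ is a chain map. Define a chain map $\cZ\otimes\cA\to\cE$ by
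\[
\zeta\otimes\gamma_nw\longmapsto(-1)^{|\zeta|}\gamma_n(\zeta\ast w).
\]
It satisfies relation \eqref{eq-measure}, as one sees by sorting the letters of $\zeta$ according to whether they land before or after the first letter of $\beta$. So it extends to a map of differential graded algebras $\Theta\colon F_{\cZ}(\cA)\to\cE$.

Ignoring differentials, $\cA$ is the free algebra on $\mathcal G=\gamma_n\BAR(\Gamma'_{m-1})$. By coassociativity, $F_\cZ(\cA)$ is then free on $\cZ\otimes\mathcal G$. Likewise $\cE$ is free on $\gamma_n\BAR(\Gamma_{n-1})$. Filter both sides of $\Theta$ by the number of letters $\gamma_n$; these filtrations are finite in each degree. On the filtration quotients $\Theta$ induces, up to shift and sign, the tensor powers of the shuffle map
\[
\cZ\otimes\BAR(\Gamma'_{m-1})\longrightarrow\BAR(\Gamma_{n-1}).
\]
This is a quasi-isomorphism by \eqref{eq-tensor} and the Eilenberg-Zilber theorem. Hence so is $\Theta$.

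Next, multiplication is a chain map
\[
\cZ\otimes\cA\otimes T(\cZ_{>0}\otimes\cA)\longrightarrow F_\cZ(\cA),
\]
which is surjective by Lemma~\ref{lemma-normal}. In terms of Poincar\'e series we have $\cA=\mathcal G/(1-\mathcal G)$, and therefore
\[
\frac{\cZ\cA}{1-(\cZ-1)\cA}=\frac{\cZ\mathcal G}{1-\cZ\mathcal G}.
\]
So this chain map is an isomorphism, and the K\"unneth theorem gives the second claim.

Relation \eqref{eq-measure} passes to homology, so we obtain an algebra map $F_Z(A)\to E^+$. It carries a spanning set of normal products bijectively to a basis, and is therefore an isomorphism.
\end{proof}

\subsection{The case \texorpdfstring{$p\nmid n$}{p not dividing n}}

Let $U=H(M_n)$, and let $W\subseteq U$ be the image of $H(M_{n-1})$. The algebra $E^+$ is dual to the coalgebra $xU$. The reduced coproduct is $xu\mapsto x\,\partial u$, where
\[
\partial\colon U\longrightarrow UxU
\]
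is induced by the derivation that sends $x_n$ to $x$ and kills the other generators. Here we identify $xUxU$ with $xU\otimes xU$. Note that $\partial W=0$.

If $n=1$, then $\cE$ is free on $\gamma_1$ and has zero differential, which is case (1). If $2\leqslant n<p$, then Theorem~\ref{thm-tame} gives case (4), with a single index $y$. From now on let $n>p$.

Let $M'\subseteq M_n$ be the differential graded subalgebra generated by the $x_i$ with $p\mid i$. It is dual to the bar complex of the quotient ring $\Gamma'$ of $\Gamma_n$ spanned by the $\gamma_i$ with $p\mid i$.

\begin{lemma}\label{lemma-kunneth}
If $n\equiv-1\bmod p$, then multiplication $H(M_{p-1})\otimes H(M')\to U$ is an isomorphism, and all products in $E^+$ vanish.
\end{lemma}

\begin{proof}
In this case $\Gamma_n\cong\Gamma_{p-1}\otimes\Gamma'$, and the first claim is the K\"unneth theorem. Both $M_{p-1}$ and $M'$ lie in $M_{n-1}$. So $U=W$, and $\partial=0$.
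\end{proof}

This is case (2). In the remaining cases $n\not\equiv0,-1\bmod p$, so $p$ is odd. Let $\tau\in W$ be the class of $x_1$, and let $\rho\in U$ be the class of \eqref{eq-rho}. Then
\begin{equation}\label{eq-drho}
\partial\rho=\tau x+x\tau.
\end{equation}

\begin{lemma}\label{lemma-central}
We have $\tau^2=0$, and $\tau$ is graded-central in $W$. If moreover $p\nmid n+2$, then $\tau\rho=\rho\tau$.
\end{lemma}

\begin{proof}
The first claim follows from $dx_2=2x_1^2$. Let $h\colon M_{n-1}\to M_n$ be the derivation with $h(x_j)=x_{j+1}$. Pascal's identity gives
\[
(dh-hd)x_j=x_1x_j+x_jx_1.
\]
So the graded commutator with $x_1$ is null-homotopic as a map $M_{n-1}\to M_n$, which proves the second claim.

In $M_{n+2}$ we have $dx_{n+2}=(n+2)(x_1x_{n+1}+x_{n+1}x_1)+\eta$ with $\eta\in M_n$. Applying $d$ gives
\[
d\eta=(n+1)(n+2)(x_1\rho-\rho x_1),
\]
and the third claim follows.
\end{proof}

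The next proof is an instance of the inert cell attachments of Halperin and Lemaire \cite{HL}.

\begin{prop}\label{prop-three}
If $n>p$ and $n\equiv-2\bmod p$, with $p$ odd, then $E^+$ is the algebra of case (3).
\end{prop}

\begin{proof}
We have $H(M_{p-1})=\Lambda[\tau]\otimes\k[\xi]$ with $|\xi|=2p-2$, and both $M_{p-1}$ and $M'$ lie in $M_{n-1}$. Let $Y\subseteq W$ be the span of the products of elements of $\k[\xi]$ with elements of $H(M')$. By Lemma~\ref{lemma-kunneth} applied to $n+1$, the subspace $W_0=Y\oplus\tau Y$ of $W$ maps isomorphically onto $H(M_{n+1})$.

Choose cycles in $M_n$ representing a basis of $W_0$. They give a chain map
\[
W_0\,x_{n+1}M_n\longrightarrow M_{n+1}/M_n.
\]
By cutting at the last $x_{n+1}$, identify the target with $M_{n+1}x_{n+1}M_n$, and filter both sides by the weight of the right-hand factor. The term of the differential that replaces the last $x_{n+1}$ by $(n+1)\rho$ either vanishes in the quotient or raises this weight. So on filtration quotients our map is the tensor product of $W_0\to M_{n+1}$ with the identity. It is therefore a quasi-isomorphism.

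Since $U\to H(M_{n+1})$ is surjective, the long exact sequence of the pair $(M_{n+1},M_n)$ breaks into short exact sequences
\[
0\longrightarrow W_0\otimes U\longrightarrow U\longrightarrow H(M_{n+1})\longrightarrow0,
\]
in which the first map is $w\otimes u\mapsto\pm(n+1)w\rho u$. By induction on degree, $U$ has a basis of products
\[
u_0\rho u_1\rho\cdots\rho u_k\qquad(k\geqslant 0),
\]
where each $u_i$ is $y$ or $\tau y$, and $y$ runs over a homogeneous basis of $Y$.

Write the dual of $xu_0\rho\cdots\rho u_k$ as a word of $k+1$ letters, using $\omega_y$ for $y$ and $z_y$ for $\tau y$. By \eqref{eq-drho}, the coproduct cuts at one of the $\rho$, and then either multiplies the preceding $u_i$ on the right by $\tau$, or multiplies the following $u_i$ on the left by $\tau$. By Lemma~\ref{lemma-central} we have $y\tau=(-1)^{|y|}\tau y$ and $\tau y\tau=\tau\tau y=0$. Since $|\omega_y|=|y|+2n-1$, dualising gives the product in case (3).
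\end{proof}

For case (4) we need the size of $W$. The derivation $\Delta$ acts on $W$ and satisfies $\Delta\tau=1$. As in Lemma~\ref{lemma-split}, it follows that $W=Y\oplus\tau Y$, where $Y$ now denotes $W\cap\ker\Delta$.

\begin{lemma}\label{lemma-size}
If $n>p$ and $n\not\equiv0,-1\bmod p$, then the Poincar\'e series of $U$ and $Y$ satisfy
\[
U(t)=\frac{(1+t)Y(t)}{1-t^{2n}Y(t)}.
\]
\end{lemma}

\begin{proof}
The numbers $n$ and $n-1$ differ only in the units digit, and both have $0\in S$. Hence
\[
V_n-V_{n-1}=(t^{2n}-t^{2n-2})G_0.
\]
The mod $p$ homology of $\V_{n-1}/\V_n$ has series $t^{2n-2}(1+t)G_0$, by Lemma~\ref{lemma-tate}. Let $\iota$ and $\kappa$ be the series of the image and cokernel of $H(\V_n/p)\to H(\V_{n-1}/p)$. The long exact sequence gives
\[
V_{n-1}=\iota+\kappa,\qquad V_n=\iota+t\left(t^{2n-2}(1+t)G_0-\kappa\right).
\]
These three equations yield $\kappa=t^{2n-2}G_0$ and $\iota=V_n-t^{2n}G_0$.

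The map $H(M_{n-1})\to U$ is dual to the map on $\Tor$ induced by $\Gamma_n\to\Gamma_{n-1}$. By Proposition~\ref{prop-golod}, its image $W$ has series $(1+t)G_0/(1-\iota)$. Therefore
\[
\frac1{Y(t)}=\frac{1-V_n}{G_0}+t^{2n}=\frac{1+t}{U(t)}+t^{2n},
\]
as required.
\end{proof}

\begin{prop}\label{prop-four}
If $n>p$ and $n\not\equiv0,-1,-2\bmod p$, then $E^+$ is the algebra of case (4).
\end{prop}

\begin{proof}
Consider the elements
\begin{equation}\label{eq-basis}
x\,\tau^jy_0\rho y_1\cdots\rho y_k\qquad(j\in\{0,1\},\ k\geqslant0),
\end{equation}
where the $y_i$ run over a homogeneous basis of $Y$. The $k$-fold iterate of the reduced coproduct kills those with fewer than $k$ letters $\rho$. By \eqref{eq-drho}, it sends \eqref{eq-basis} to
\[
x\tau^jy_0(\tau x+x\tau)y_1\cdots(\tau x+x\tau)y_k\ \in\ (xW)^{\otimes(k+1)}.
\]
Project every tensor factor except the first onto $x\tau Y$ along $xY$. Working from the right, we see that the only surviving term is
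\begin{equation}\label{eq-top}
x\tau^jy_0\otimes x\tau y_1\otimes\cdots\otimes x\tau y_k.
\end{equation}
So the elements \eqref{eq-basis} are linearly independent. By Lemma~\ref{lemma-size} they form a basis of $xU$.

Let $\omega_y$ and $z_y$ be the members of the dual basis that correspond to $xy$ and $x\tau y$. By \eqref{eq-top}, the monomials
\[
\omega_{y_0}z_{y_1}\cdots z_{y_k}\qquad\text{and}\qquad z_{y_0}z_{y_1}\cdots z_{y_k}
\]
pair unitriangularly with the basis \eqref{eq-basis}. So they form a basis of $E^+$.

By Lemma~\ref{lemma-central}, $\tau$ is graded-central in $U$. A product of two generators therefore vanishes on \eqref{eq-basis} unless $k=1$. For $k=1$ the reduced coproducts are
\begin{align*}
xy\rho y'&\longmapsto(-1)^{|y|}\,x\tau y\otimes xy'+xy\otimes x\tau y',\\
x\tau y\rho y'&\longmapsto x\tau y\otimes x\tau y'.
\end{align*}
Thus $\omega_y\omega_{y'}=0$ and $z_y\omega_{y'}=(-1)^{|y|}\omega_yz_{y'}$, which are the relations of case (4). They reduce every monomial to zero or, up to sign, to one of the basis monomials above. So they are defining relations.
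\end{proof}

\subsection{Proof of Theorem~\ref{thm-ring}}

Proposition~\ref{prop-reduce} gives $E^+\cong F_Z(A)$, and together with Corollary~\ref{cor-field} it gives the equation for $A(t)$. The previous subsection, applied to $m$, identifies $A$ in the four cases. All bases used there can be chosen homogeneous in weight. When weights are multiplied by $p^v$, the degree of $\tau$ and the difference $|\rho|-|x|$ both become $s=2p^v-1$. This gives the stated degrees. The two formulas involving $\Omega$ count the bases found in cases (3) and (4).

If $n<p$, then $E$ is finitely generated by Theorem~\ref{thm-tame}. If $n\geqslant p$, then $\Gamma_{p-1}$ is a retract of $\Gamma_n$. So the infinite-dimensional algebra $H(M_{p-1})$ embeds in $H(M_n)$, and the embedding factors through $H(M_{n-1})$. This gives an infinite-dimensional space of primitives in the coalgebra $xH(M_n)$. Dually, $E^+/(E^+)^2$ is infinite-dimensional, and $E$ is not finitely generated.\qed

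\begin{thebibliography}{99}

\bibitem{BBRS} R.~Boyd, G.~Boyde, O.~Randal-Williams and R.~J.~Sroka, \emph{Even Temperley-Lieb algebras and the dga of planar loops}, arXiv:2511.08550 (2025).

\bibitem{BH} R.~Boyd and R.~Hepworth, \emph{The homology of the Temperley-Lieb algebras}, Geom. Topol. \textbf{28} (2024), 1437--1499.

\bibitem{Boyde} G.~Boyde, \emph{The dga of planar loops when $2n=4$}, arXiv:2511.15653 (2025).

\bibitem{Drinfeld} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

\bibitem{Golod} E.~S.~Golod, \emph{On the homology of some local rings}, Soviet Math. Dokl. \textbf{3} (1962), 745--748.

\bibitem{HL} S.~Halperin and J.-M.~Lemaire, \emph{Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. \textbf{61} (1987), 39--67.

\bibitem{Kamiyama} Y.~Kamiyama, \emph{The homology of spaces of polynomials with roots of bounded multiplicity}, Geom. Topol. Monogr. \textbf{13} (2008), 281--291.

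\bibitem{RW} O.~Randal-Williams, \emph{A remark on the homology of Temperley-Lieb algebras}, unpublished note.

\bibitem{Shamash} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969), 453--470.

\bibitem{Sroka} R.~J.~Sroka, \emph{The homology of a Temperley-Lieb algebra on an odd number of strands}, Algebr. Geom. Topol. \textbf{24} (2024), 3527--3542.

\bibitem{Sweedler} M.~E.~Sweedler, \emph{Hopf algebras}, W.~A.~Benjamin, New York, 1969.

\bibitem{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
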